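\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\D}{{\mathcal D}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\bl}{{\bf l}}
\newcommand{\bb}{{\bf b}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\ve}{\varepsilon}
\newcommand{\jap}[1]{\langle #1\rangle}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[Sharp Conditions for Dispersion Estimates]{Sharp Conditions on the Potential in Dispersion Estimates for the One-Dimensional Discrete Dirac Equation}
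\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how fast a Hermitian matrix potential has to decay in the standard dispersion estimates for the
one-dimensional discrete Dirac equation of mass $m$. The $t^{-1/3}$ estimate holds, with or without resonances,
if the tails of the potential beyond $\pm N$ are at most $7/(72N\sqrt{m^2+4})$. This constant is sharp, and
above it we find the exact worst-case exponent. In the non-resonant case the weighted $t^{-4/3}$ and $t^{-3/2}$
estimates hold if the moments of order $1$ and $7/6$, respectively, are finite, and neither order can be lowered.
We also place the scattering matrix in the Wiener algebra for Hermitian potentials with a finite first moment.
\end{abstract}

\maketitle

\section{Introduction}

The subject of this paper is the long-time behavior of solutions of
\begin{equation}\label{Dir}
\I\dot{\bf w}(t)=\D{\bf w}(t),\qquad \D=\D_0+Q,\qquad {\bf w}_n=(u_n,v_n)\in\C^2,\quad n\in\Z,
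\end{equation}
where $m>0$, $(du)_n=u_{n+1}-u_n$, and
\[
\D_0=\begin{pmatrix} m&d\\ d^*&-m\end{pmatrix},\qquad
Q_n=\begin{pmatrix} p_n&q_n\\ \bar q_n&r_n\end{pmatrix},\qquad p_n,r_n\in\R,\quad q_n\in\C.
\]
Thus $Q_n$ is an arbitrary Hermitian matrix, and $q_n=1$ is allowed. We denote its operator norm by $|Q_n|$.

Put $\jap n=1+|n|$. Let $\ell^p_\sigma$ be the space of sequences with $\jap n^\sigma u_n\in\ell^p(\Z)$, let
$\bl^p_\sigma=\ell^p_\sigma\oplus\ell^p_\sigma$, and omit the index $\sigma=0$. By $Q\in\ell^1_s$ we mean
$\sum\jap n^s|Q_n|<\infty$. For $Q\in\ell^1$ the essential spectrum of $\D$ is the closure of
\[
\Gamma=(-\mu,-m)\cup(m,\mu),\qquad \mu=\sqrt{m^2+4},
\]
and $P_c$ denotes the projection onto the continuous subspace. We call $Q$ \emph{non-resonant} if
$\D{\bf w}=\lambda{\bf w}$ has no nonzero bounded solution at any of the edges $\lambda=\pm m,\pm\mu$.

For $\alpha\ge0$, let $\cP_\alpha$ be the class of potentials such that, for both signs,
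\begin{equation}\label{Pa}
\sum_{N=1}^\infty\Big(\sum_{\pm n\ge N}|Q_n|-\frac{\alpha(\alpha+1)}{2\mu N}\Big)_+<\infty ,
\end{equation}
where $a_+=\max\{a,0\}$. Then $\cP_0=\ell^1_1$, while for $\alpha>0$ the class contains potentials
with inverse square decay.
\smallskip

Our first result is that for $Q\in\cP_\alpha$ with $0\le\alpha<1/2$ one has, as $t\to\infty$,
\begin{align}
\label{main1}
\Vert\E^{-\I t\D}P_c\Vert_{\bl^1\to\bl^\infty}&=\cO\big(t^{-\min\{1/3,\,1/2-\alpha\}}\big),\\
\label{main2}
\Vert\E^{-\I t\D}P_c\Vert_{\bl^2_\sigma\to\bl^2_{-\sigma}}&=\cO\big(t^{-1/2+\alpha}\big),\qquad\sigma>1/2.
\end{align}
No spectral assumption is made. Taking $\alpha=1/6$, we see that the free rate $t^{-1/3}$ persists whenever
\begin{equation}\label{crit}
\sum_{\pm n\ge N}|Q_n|\le\frac{7}{72\sqrt{m^2+4}}\cdot\frac1N\qquad\text{for all large }N.
\end{equation}

Our second result is that for non-resonant $Q\in\ell^1_s$ with $s\ge1$,
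\begin{align}
\label{main3}
\Vert\E^{-\I t\D}P_c\Vert_{\bl^1_1\to\bl^\infty_{-1}}&=\cO\big(t^{-4/3}\big),\\
\label{main4}
\Vert\E^{-\I t\D}P_c\Vert_{\bl^2_\sigma\to\bl^2_{-\sigma}}&=\cO\big(t^{-\min\{3/2,\,s+1/3\}}\big),\qquad\sigma>3/2.
\end{align}
In particular, the rate $t^{-3/2}$ holds for $Q\in\ell^1_{7/6}$.

Thirdly, we prove that these conditions are sharp (Theorem~\ref{thm:sharp}). The exponents in
\eqref{main1} and \eqref{main2} are the best possible on $\cP_\alpha$ for $0<\alpha<1/2$, and
no power decay survives on $\cP_{1/2}$. So the constant in \eqref{crit} cannot be increased, and the rate $t^{-1/2}$
in \eqref{main2} is lost on every $\cP_\alpha$ with $\alpha>0$. Moreover, \eqref{main3} fails for some non-resonant $Q\in\ell^1_s$
if $s<1$, and the exponent in \eqref{main4} is the best possible for $1\le s\le7/6$.
Sharpness refers to these classes. We do not characterize the individual potentials outside them for which the estimates hold.
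\smallskip

The closest earlier results are those of Kopylova and Teschl. In \cite{KT1} they obtained the rates $t^{-1/3}$ and $t^{-1/2}$
for real symmetric $Q$ with $q_n\ne1$, assuming $Q\in\ell^1_2$ without resonances and $Q\in\ell^1_3$ with them.
They also obtained the rates $t^{-4/3}$ and $t^{-3/2}$ for $Q\in\ell^1_3$, with stronger weights.
In \cite{KT2} they lowered the requirements to $\ell^1_1$ for the first two rates and $\ell^1_2$ for the last two, but only for
real off-diagonal potentials. The key step there is that the scattering matrix lies in the Wiener algebra. It rests on
Gelfand--Levitan--Marchenko equations, whose derivation for general self-adjoint $Q$ is left open in \cite{KT2}.
Diagonal entries are in fact indispensable for \eqref{main3}--\eqref{main4} to have content: if $p=r=0$, $q\in\ell^1$ and $q_n\neq1$,
then $v=0$, $u_{n-1}=(1-\bar q_n)u_n$ defines a bounded solution at $\lambda=m$.

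For discrete Schr\"odinger and Jacobi operators the same thresholds $\ell^1_1$ and $\ell^1_2$ appear in \cite{EKT,EHT}.
Generic matrix Schr\"odinger operators with potentials in $\ell^1_1$ are treated in \cite{BFGN}, and unperturbed periodic operators in
\cite{DFY,SKW}. We know of no earlier result for decaying potentials on $\Z$, even in the scalar case,
that goes below these two thresholds. In the continuum, the influence of an inverse square term on the decay rate
is studied in \cite{KTr,KTT}.

We work with transfer matrices and do not need the Gelfand--Levitan--Marchenko equations. As in \cite{GS,EKT,KT2},
the propagator is written as an oscillatory integral whose amplitude is estimated in the Wiener algebra.
Near an edge, a Riccati argument of the type used by Hille \cite{Hi} shows that solutions grow inwards at most
with the power $\alpha$. We deduce that, at distance $1/N$ from the edge in quasimomentum, the scattering solutions have Wiener norm
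$\cO(N^\alpha)$, and then sum over dyadic $N$. For $Q\in\ell^1_1$ we remove the singularity at the edge by conjugating with
a bounded solution. This is a discrete version of the Riccati representation used in \cite{FHMP}, and it gives the
Wiener property of the scattering matrix for Hermitian $Q$ (Theorem~\ref{thm:scat}).
That one moment should suffice at a non-resonant edge is suggested by the three-dimensional theorem of \cite{BG}.
The order $7/6$ has a different origin: a perturbation at a distant site $N$ sends back an echo of size $|Q_N|t^{-1/3}$ at a time
$t$ proportional to $N$.

\section{Jost solutions}\label{sec:jost}

Throughout, $Q\in\ell^1$ and $t\ge1$. Constants $C,c>0$ may depend on $m$, $Q$ and other fixed parameters, but not on $n,k,N,t$.
Since tails are monotone, every $Q\in\cP_\alpha$ satisfies $\sum_{|n|\ge N}|Q_n|\le C/N$. Consequently,
\begin{equation}\label{tails}
\sum_{|n|\ge N}|n|^s|Q_n|\le C_sN^{s-1}\quad(0\le s<1),\qquad\sum_n\jap n|Q_n|^2<\infty.
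\end{equation}
The class $\cP_\alpha$ is invariant under translations and under addition of elements of $\ell^1_1$.

Assign the site $x=2n$ to $u_n$ and the site $x=2n-1$ to $v_n$. Then $\D$ is tridiagonal, with
$\D_{2n,2n-1}=q_n-1$ and $\D_{2n,2n+1}=1$. We make three reductions, which preserve our hypotheses and conclusions.

(a) Conjugation by a diagonal unitary matrix replaces $q_n$ by $1-|1-q_n|=\re q_n+\cO(|q_n|^2)$. Taking real parts of the entries
does not increase $|Q_n|$. By \eqref{tails} we may therefore assume that $Q$ is real and $q_n\le1$.

(b) The map $(u_n,v_n)\mapsto(v_{-n},-u_{-n})$ transforms $\D_0+Q$ into $-(\D_0+\tilde Q)$, where $\tilde Q$ has the entries
$\tilde p_n=-r_{-n}$, $\tilde q_n=q_{-n}$, $\tilde r_n=-p_{-n}$. Since $|\tilde Q_n|=|Q_{-n}|$, it suffices to treat the band $\Gamma_+=(m,\mu)$.

(c) If $q_n<1$ for all $n$, we speak of the \emph{whole-line case}. Otherwise $\D$ is the direct sum of two half-line operators and possibly a
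finite matrix, which does not contribute to $P_c$. After a translation, the right half-line operator
acts on $u_0,v_1,u_1,\dots$, and $q_n<1$ for $n\ge1$. We call this the \emph{half-line case}, and there we reset $q_0=r_0=0$ and $Q_n=0$ for $n<0$.
The boundary condition is $v_0=0$. The left half-line operator, with a boundary condition of the form $u_{-1}=0$,
is treated in the same way with left and right exchanged.
\smallskip

In terms of $Y_n=(u_{n-1},v_n)^\top$, the equation $\D{\bf w}=\lambda{\bf w}$ becomes
\begin{equation}\label{TM}
Y_{n+1}=A_nY_n,\qquad
A_n=\begin{pmatrix}1&0\\ \lambda-m-p_n&1\end{pmatrix}
\begin{pmatrix}\frac1{1-q_n}&0\\0&1-q_n\end{pmatrix}
\begin{pmatrix}1&r_n-m-\lambda\\0&1\end{pmatrix}.
\end{equation}
Let $A$ be this matrix for $Q_n=0$. We parametrize $\Gamma_+$ by
\[
\lambda=g(\theta)=\sqrt{m^2+2-2\cos\theta},\qquad 0<\theta<\pi .
\]
As functions of $\theta$, the matrices $A_n$ are even, $2\pi$-periodic, real on $\R$, and analytic in a fixed strip around $\R$. In this strip,
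\begin{equation}\label{A1}
\det A_n=1,\qquad |A_n^{\pm1}-A^{\pm1}|\le C|Q_n|.
\end{equation}
By Cauchy's estimates, the same bound holds on $\R$ for each derivative. Moreover,
\begin{equation}\label{trace}
\tr A_n-\tr A=(\lambda+m)p_n+(\lambda-m)r_n-(\lambda^2-m^2)q_n+\cO(|Q_n|^2).
\end{equation}
For $\lambda\in\{m,\mu\}$ the linear part is the quadratic form of $Q_n$ at the vector $(\sqrt{\lambda+m},-\sqrt{\lambda-m})$,
whose squared length is $2\lambda$. Hence
\begin{equation}\label{A2}
|\tr A_n-\tr A|\le2\mu|Q_n|+C|Q_n|^2\qquad\text{at }\theta=0,\pi.
\end{equation}

The free matrix satisfies $A\Pi=\Pi E$, where
\[
\bb(\theta)=\Big(\E^{-\I\theta},\frac{\E^{-\I\theta}-1}{m+\lambda}\Big)^\top,\qquad
\Pi=\big(\bb(\theta),\bb(-\theta)\big),\qquad E=\diag(\E^{\I\theta},\E^{-\I\theta}).
\]
We set $W_0=\det\Pi=2\I\sin\theta/(m+\lambda)$. The Jost solutions $F^\pm$ of \eqref{TM} are defined by
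\[
\E^{\mp\I n\theta}F^\pm_n(\theta)\to\bb(\pm\theta),\qquad n\to\pm\infty .
\]
They solve Volterra equations with summable kernels. Thus they exist for real $\theta\notin\pi\Z$, and also for $\theta$ near $(0,\pi)$ with
$\im\theta>0$, and they are continuous up to $(0,\pi)$; see \cite[Section 3]{KT1}. For real $\theta$ we have
$F^\pm(-\theta)=\overline{F^\pm(\theta)}$. In the half-line case we let $F^-$ instead be the solution with $F^-_0=(1,0)^\top$, and we consider
only $n\ge0$.

The matrices $A_{-n-1}^{-1}$, $n\ge0$, which carry solutions to the left, have the properties \eqref{A1} and \eqref{A2} with $A^{-1}$ in place of $A$
and $Q_{-n-1}$ in place of $Q_n$. Also $A^{-1}\bb(-\theta)=\E^{\I\theta}\bb(-\theta)$. Therefore, in the whole-line case, each statement below about $F^+_n$, $n\ge0$,
has a mirror image for $F^-_n$, $n\le0$, with the same proof. We use these mirror images without further comment.

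For real $\theta\notin\pi\Z$ introduce the $n$-independent determinants
\[
W=\det(F^+,F^-),\qquad W^+=\det(F^-,\overline{F^+}),\qquad W^-=\det(\overline{F^-},F^+).
\]
Since $\det(F^+,\overline{F^+})=W_0$, we have
\begin{equation}\label{rel}
W_0F^-=W\overline{F^+}+W^+F^+ .
\end{equation}
Now $\det(F^-,\overline{F^-})$ equals $-W_0$ in the whole-line case and $0$ in the half-line case. So \eqref{rel} gives
$|W|^2=|W^+|^2+|W_0|^2$ and $|W|=|W^+|$, respectively. In both cases
\begin{equation}\label{Wlow}
|W^+|\le|W|,\qquad |W_0|\,|F_0^-|\le2|W|\,|F^+_0|,
\end{equation}
and in particular $W\ne0$. The transmission and reflection coefficients are $T=W_0/W$ and $R^\pm=W^\pm/W$, and the scattering solutions are
\begin{equation}\label{Psi}
\Psi=TF^-=\overline{F^+}+R^+F^+,\qquad\tilde\Psi=TF^+ .
\end{equation}
In the half-line case we put $\tilde\Psi=0$. In the whole-line case $\tilde\Psi$ is the mirror image of $\Psi$, so we state all estimates for $\Psi$ only.

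We write kernels as $2\times2$ blocks with respect to the grouping $Y_n$, with $n,k\ge1$ in the half-line case. This regrouping replaces our norms by equivalent ones.

\begin{lemma}\label{lem:spec}
In the whole-line and half-line cases the spectrum is purely absolutely continuous on $\Gamma_+$. For $\chi\in C^\infty[0,\pi]$, the operator
$K^\chi(t)=\E^{-\I t\D}(\chi\circ g^{-1})(\D)1_{\Gamma_+}(\D)$ has the kernel
\begin{equation}\label{K}
K^\chi_{n,k}(t)=\int_0^\pi\E^{-\I tg(\theta)}\chi(\theta)\,\omega(\theta)\big(\Psi_n\Psi_k^*+\tilde\Psi_n\tilde\Psi_k^*\big)\,d\theta,
\qquad\omega=\frac{m+g}{4\pi g}.
\end{equation}
\end{lemma}

\begin{proof}
Let $f^\pm_x$ be the entry of $F^\pm$ at the site $x$. For $\im\lambda=h>0$, the resolvent $\cR=(\D-\lambda)^{-1}$ has the symmetric kernel
\begin{equation}\label{Green}
\cR_{x,y}=-f^-_xf^+_y/W,\qquad x\le y
\end{equation}
(see \cite[(1.99)]{Te}). It extends continuously to $\Gamma_+$, which proves the first claim.
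The resolvent identity gives $\im\cR_{x,y}=h\sum_z\cR_{x,z}\overline{\cR_{y,z}}$.
For fixed $n$, summation by parts yields
\[
h\sum_{z\ge2n-1}|f_z^+|^2=\tfrac12|\det(F_n^+,\overline{F_n^+})|\to\tfrac12|W_0|,\qquad h\to0.
\]
In the whole-line case the same holds for $f^-$ near $-\infty$. Finitely many $z$ contribute nothing in the limit. Hence, on $\Gamma_+$,
\[
\im\cR_{x,y}=\frac{|W_0|}{2|W|^2}\big(f^-_x\overline{f^-_y}+f^+_x\overline{f^+_y}\big),
\]
where the second term is absent in the half-line case. Stone's formula and $g'=\sin\theta/g$ now give \eqref{K}.
\end{proof}

The spectrum outside $\Gamma$ is countable, so $P_c=1_\Gamma(\D)$ in both cases. It therefore remains to estimate $K^1(t)$.

\section{Fourier properties inside the band}\label{sec:int}

For a compact interval $I$ and $s\ge0$, let $\cA_s(I)$ consist of the functions on $I$ of the form $f(\theta)=\int_\R\E^{\I y\theta}d\nu(y)$, with the norm
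\[
\Vert f\Vert_{\cA_s(I)}=\inf\int_\R(1+|y|)^s\,d|\nu|(y),
\]
the infimum being over all representing measures. We write $\cA(I)=\cA_0(I)$. For matrices we take the largest row sum of the norms of the entries.
The following facts are classical (see \cite{Ka}).
\begin{itemize}
\item $\cA_s(I)$ is a Banach algebra into which $C^l(I)$ embeds for large $l$, and $\Vert\E^{\I n\theta}\Vert_{\cA_s(I)}\le\jap n^s$.
If $f\in\cA_s(I)$ has no zeros, then $1/f\in\cA_s(I)$ (Wiener's lemma).
\item The norm of $\cA(I)$ is invariant under affine changes of variable. The H\"older space $C^{3/4}(I)$ embeds into $\cA(I)$ (Bernstein's theorem).
\item A $2\pi$-periodic function belongs to the Wiener algebra $\cA$ of absolutely convergent Fourier series if it belongs to $\cA(I)$ for some neighborhood $I$ of each point.
\end{itemize}

For real $\theta\notin\pi\Z$, substitution into \eqref{TM} shows that
\begin{equation}\label{prod}
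F_n^+=\Pi E^nX_n\binom10,\qquad X_n=(1+B_n)(1+B_{n+1})\cdots,
\end{equation}
where
\[
B_n=E^{-n}\Pi^{-1}(A_n^{-1}A-1)\Pi E^n .
\]
Conjugation by $E^n$ only multiplies the off-diagonal entries by $\E^{\pm2\I n\theta}$.

\begin{lemma}\label{lem:int}
Let $Q\in\ell^1_s$, $s\ge0$, and let $I\subset(0,\pi)$ be a compact interval. Then $T,R^\pm\in\cA_s(I)$, and
$\Psi_n=\E^{\I n\theta}a_n^++\E^{-\I n\theta}a_n^-$ with $\sup_n\Vert a_n^\pm\Vert_{\cA_s(I)}<\infty$.
\end{lemma}

\begin{proof}
By \eqref{A1}, $\Vert B_n\Vert_{\cA_s(I)}\le C\jap n^s|Q_n|$. Hence the products $X_n$ converge in $\cA_s(I)$ and are bounded there uniformly in $n\in\Z$.
So $F_n^+$ and $\overline{F^+_n}$ have the asserted form. Likewise $F_0^-\in\cA_s(I)$. It remains to apply Wiener's lemma to $W$ and to use \eqref{Psi}.
\end{proof}

\section{The edges of the band}\label{sec:edge}

Fix $\theta_*\in\{0,\pi\}$, and put $\ve=\E^{\I\theta_*}=\pm1$ and $\xi=\theta-\theta_*$. The vectors $\bb(\theta_*)$ and $-\I\bb'(\theta_*)$ are real.
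Differentiating $A\bb=\E^{\I\theta}\bb$ and using $A'(\theta_*)=0$, we see that they form a basis in which
\begin{equation}\label{Jordan}
\ve A(\theta_*)=\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad
\Pi=\Lambda\hat\Pi,\qquad\Lambda=\diag(1,\xi).
\end{equation}
Here $\hat\Pi$ is analytic and invertible near $\xi=0$, where it equals $\left(\begin{smallmatrix}1&1\\ \I&-\I\end{smallmatrix}\right)$.
Near $\theta_*$ we always use this basis, with coordinates $Y=(Y^1,Y^2)^\top$. This multiplies all determinants of pairs of vectors by one fixed constant.
For the mirror statements one changes the sign of the second coordinate.

By \eqref{A1},
\begin{equation}\label{cij}
\ve A_n(\theta_*)^{-1}=\begin{pmatrix}1+c_{11}&-1+c_{12}\\c_{21}&1+c_{22}\end{pmatrix},\qquad c_{ij}=\cO(|Q_n|).
\end{equation}
Since the determinant is $1$,
\begin{equation}\label{c21}
c_{21}=-c_{11}-c_{22}+\cO(|Q_n|^2)=-\ve(\tr A_n-\tr A)+\cO(|Q_n|^2).
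\end{equation}
Thus \eqref{A2} gives $|c_{21}|\le V_n:=2\mu|Q_n|+C|Q_n|^2$.

The next lemma is the only place where the constant in \eqref{Pa} matters.

\begin{lemma}\label{lem:growth}
Let $Q\in\cP_\alpha$, $\alpha\geq0$. Every solution of \eqref{TM} at $\theta=\theta_*$ satisfies
\[
|Y_n|\le C\Big(\frac N{\jap n}\Big)^\alpha\big(|Y_N^1|+N|Y_N^2|\big),\qquad0\le n\le N,\quad N\ge1 .
\]
\end{lemma}

\begin{proof}
Define $\rho_N=1/N$ and $\rho_n=(V_n+\rho_{n+1})/(1+\rho_{n+1})$ for $0\le n<N$, so that
\[
\begin{pmatrix}1&1\\V_n&1\end{pmatrix}\binom1{\rho_{n+1}}=(1+\rho_{n+1})\binom1{\rho_n}.
\]
Up to a factor $1+C|Q_n|$, the matrix on the left dominates \eqref{cij} entrywise in absolute value. Therefore
\[
|Y_n|\le C(1+\rho_n)\exp\Big(\sum_{j=n+1}^N\rho_j\Big)\big(|Y_N^1|+N|Y_N^2|\big).
\]
Summing the relation $\rho_j-\rho_{j+1}=V_j-\rho_j\rho_{j+1}$, we get
\begin{equation}\label{Ric}
\rho_n+\sum_{j=n}^{N-1}\rho_j\rho_{j+1}\le\frac1N+\sum_{j\ge n}V_j .
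\end{equation}
In particular, $0<\rho_n\le C/\jap n$ by \eqref{tails}. Now sum \eqref{Ric} over $l\le n\le N$, where $l\ge1$. By \eqref{Pa} and \eqref{tails},
\[
\sum_{j=l}^N\rho_j+\sum_{j=l}^{N-1}(j-l+1)\rho_j\rho_{j+1}\le\alpha(\alpha+1)\log\frac Nl+C.
\]
The second sum differs from $\sum_{j=l}^Nj\rho_j^2$ by a bounded amount, because
\[
l\sum_{j=l}^{N-1}\rho_j\rho_{j+1}\le C,\qquad
\sum_{j=l}^{N-1}j\rho_j|\rho_j-\rho_{j+1}|\le C\sum_{j=l}^{N-1}(V_j+\rho_j\rho_{j+1})\le C.
\]
Finally, $j\rho_j^2\ge2\alpha\rho_j-\alpha^2/j$. Hence
\[
(1+2\alpha)\sum_{j=l}^N\rho_j\le(2\alpha^2+\alpha)\log\frac Nl+C,
\]
that is, $\sum_{j=l}^N\rho_j\le\alpha\log(N/l)+C$. The lemma follows on taking $l=n+1$.
\end{proof}

\begin{proposition}\label{prop:dyadic}
Let $Q\in\cP_\alpha$ with $\alpha<1/2$, and let $I_N$ be either of the two intervals on which $1/N\le|\xi|\le2/N$. Then, for all large $N$,
\[
\sup_n\Vert\Psi_n\Vert_{\cA(I_N)}\le CN^\alpha .
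\]
\end{proposition}

\begin{proof}
Let $\Vert\cdot\Vert_H$ be the $C^{3/4}$ norm on $I_N$ with respect to the variable $\eta=N\xi$. It is an algebra norm, it dominates the norm of $\cA(I_N)$
uniformly in $N$, and
\begin{equation}\label{inv}
\Vert1/f\Vert_H\le C\Vert f\Vert_H\,(\inf|f|)^{-2}.
\end{equation}
Put $S=\diag(1,1/N)$. By \eqref{Jordan}, $S^{-1}\Pi=\diag(1,\eta)\hat\Pi$ and its inverse are bounded in $H$.
Hence $\Vert\Pi\Vert_H\le C$ and $\Vert\Pi^{-1}\Vert_H\le CN$.
\smallskip

\noindent{\it Step i) The region $n\ge N$.} Here $\Vert\E^{\pm2\I n\theta}\Vert_H\le C(n/N)^{3/4}$, so \eqref{tails} gives
\[
\sum_{n\ge N}\Vert B_n\Vert_H\le CN^{1/4}\sum_{n\ge N}n^{3/4}|Q_n|\le C.
\]
Thus $\Vert X_n\Vert_H\le C$ for $n\ge N$. Since $\Vert E^n\Vert_{\cA(I_N)}=1$ and $\Vert E^N\Vert_H\le C$, formula \eqref{prod} yields
\begin{equation}\label{outer}
\Vert F_n^+\Vert_{\cA(I_N)}\le C\quad(n\ge N),\qquad\Vert S^{-1}F_N^+\Vert_H\le C.
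\end{equation}

\noindent{\it Step ii) The region $0\le n\le N$.} Let $U_n^+$ be the real matrix solution of \eqref{TM} at $\theta_*$ with $U_N^+=S$.
Then $\det U_n^+=1/N$, and Lemma~\ref{lem:growth} gives
\[
|U_n^+|\le C(N/\jap n)^\alpha,\qquad|(U_n^+)^{-1}|\le CN(N/\jap n)^\alpha .
\]
Write $F_n^+=U_n^+\Xi_n^+$. Then
\[
\Xi_n^+=\Big(1+(U_n^+)^{-1}\big(A_n(\theta)^{-1}-A_n(\theta_*)^{-1}\big)U_{n+1}^+\Big)\Xi_{n+1}^+ .
\]
As $A_n$ is even in $\xi$, the difference in the middle has $H$-norm $\cO(N^{-2})$. Because $2\alpha<1$,
\[
\sum_{n=0}^{N-1}N^{-1}(N/\jap n)^{2\alpha}\le C.
\]
Together with \eqref{outer}, this gives $\Vert\Xi_n^+\Vert_H\le C$ for $0\le n\le N$. Consequently,
\begin{equation}\label{Fbound}
\sup_{n\ge0}\Vert F_n^+\Vert_{\cA(I_N)}\le CN^\alpha .
\end{equation}
Abbreviate $\Xi^+=\Xi_0^+$. Since $U_0^+$ is real, $|\det(\Xi^+,\overline{\Xi^+})|$ is a constant multiple of $N|W_0|$, and so it is bounded below.
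Thus the matrix $(\Xi^+,\overline{\Xi^+})$ and its inverse are bounded.
\smallskip

\noindent{\it Step iii) The scattering coefficients.} Put $\Omega=(U_0^+)^{-1}F_0^-$. We claim that for some number $\beta_N>0$,
\begin{equation}\label{Omega}
\Vert\Omega\Vert_H\le C\beta_N,\qquad\inf|\Omega|\ge c\beta_N .
\end{equation}
In the half-line case $\Omega$ is constant, and this is trivial. In the whole-line case, the mirror image of Step ii) gives $F_0^-=U_0^-\Xi^-$.
So $\Omega=L\Xi^-$, where $L=(U_0^+)^{-1}U_0^-$ is a constant real matrix with $|\det L|=1$. Since
$(\Omega,\overline\Omega)=L(\Xi^-,\overline{\Xi^-})$, we obtain \eqref{Omega} with $\beta_N=|L|\ge1$.

Next,
\[
R^+=\frac{\det(\Omega,\overline{\Xi^+})}{\det(\Xi^+,\Omega)},\qquad T=\mathrm{const}\cdot\frac{NW_0}{\det(\Xi^+,\Omega)} .
\]
Expand $\Omega$ in the basis $\Xi^+,\overline{\Xi^+}$ and use $|R^+|\le1$. This gives $|\Omega|\le C|\det(\Xi^+,\Omega)|$.
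So the denominator is at least $c\beta_N$ in modulus and at most $C\beta_N$ in $H$-norm. By \eqref{inv}, $\Vert R^+\Vert_H\le C$, and in the whole-line case also
$\Vert T\Vert_H\le C$.

The proposition now follows from \eqref{Fbound} and its mirror image, using $\Psi_n=\overline{F_n^+}+R^+F_n^+$ for $n\ge0$ and $\Psi_n=TF_n^-$ for $n<0$.
\end{proof}

\section{The Wiener algebra}\label{sec:wiener}

In this section $Q\in\ell^1_1$. We keep the notation of Section~\ref{sec:edge} and work on the interval $I=\{|\xi|\le\delta\}$, with a small fixed $\delta>0$.
Let $M_n$ be the transfer matrix from $0$ to $n$, so that $Y_n=M_nY_0$.

\begin{lemma}\label{lem:shear}
For $n\ge0$, the Jost solution $F_n^+$ extends continuously to $\xi=0$, and
\begin{equation}\label{Mn}
\Vert F_n^+\Vert_{\cA(I)}\le C,\qquad\Vert\xi M_n^{\pm1}\Vert_{\cA(I)}\le C,\qquad\Vert(\xi M_n^{\pm1})'\Vert_{\cA(I)}\le C\jap n.
\end{equation}
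Moreover, $F_0^+(\theta_*)\ne0$, and there is a real vector $\Phi_0^+\neq0$ such that
\begin{equation}\label{split}
F_0^+=z^+\Phi_0^++\xi\,{\bf z}^+
\end{equation}
with a scalar function $z^+$ and a vector function ${\bf z}^+$ in $\cA(I)$.
\end{lemma}

\begin{proof}
{\it Step i)} Let $Y$ solve \eqref{TM} at $\theta_*$, put $y_n=\ve^nY_n$, and suppose that $y_N=(1,0)^\top$.
By Lemma~\ref{lem:growth} with $\alpha=0$, we have $|y_n|\le C$ for $0\le n\le N$. So \eqref{cij} gives $y_n-y_{n+1}=(-y^2_{n+1},0)^\top+\cO(|Q_n|)$.
With $\tau_n=\sum_{j\ge n}|Q_j|$, which is summable over $n\geq 0$, it follows that
\[
|y_n^2|\le C\tau_n,\qquad|y_n^1-1|\le C\sum_{j\ge n}\tau_j .
\]
Letting $N\to\infty$ along a subsequence, we obtain a real solution $\Phi^+$ at $\theta_*$ for which $\ve^n\Phi_n^+$ satisfies these bounds for all $n\ge0$.

Choose real matrices $G_n$ of determinant $1$ whose first column is parallel to $\Phi_n^+$. For large $n$ we take them lower triangular with unit diagonal.
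Then $\sum_{n\ge0}|G_n-1|<\infty$.
\smallskip

\noindent{\it Step ii)} The matrix $G_{n+1}^{-1}A_nG_n-A$ is $\cO(\kappa_n)$ in a complex neighborhood of $I$, where $\sum_{n\geq0}\kappa_n<\infty$.
At $\xi=0$ it is upper triangular, so its lower left entry is divisible by $\xi$. Hence
\[
\tilde A_n:=\Pi^{-1}G_{n+1}^{-1}A_nG_n\Pi=E+\hat\Pi^{-1}\Lambda^{-1}\big(G_{n+1}^{-1}A_nG_n-A\big)\Lambda\hat\Pi
\]
is analytic across $\xi=0$ and has determinant $1$. By the maximum principle and Cauchy's estimates,
\[
\Vert\tilde A_n^{\pm1}-E^{\pm1}\Vert_{\cA(I)}\le C\kappa_n,\qquad\Vert\tilde A_n'\Vert_{\cA(I)}\le C.
\]
Since $\Vert E^{\pm1}\Vert_{\cA(I)}=1$, all products $\tilde A_n\tilde A_{n-1}\cdots\tilde A_k$ and their inverses are uniformly bounded in $\cA(I)$. Now
\[
M_n=G_n\Pi\,\tilde A_{n-1}\cdots\tilde A_0\,\Pi^{-1}G_0^{-1},
\]
and $\xi\Pi^{-1}$ is analytic. The bounds for $M_n$ in \eqref{Mn} follow, the last one by the product rule. The matrix $M_n^{-1}$ has the same entries up to sign and position.

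Furthermore, the limit
\[
Z_n=\lim_{N\to\infty}\tilde A_n^{-1}\cdots\tilde A_{N-1}^{-1}E^N\binom10
\]
exists in $\cA(I)$, and $\Vert Z_n-E^n(1,0)^\top\Vert_{\cA(I)}\le C\sum_{j\ge n}\kappa_j$. Thus $G_n\Pi Z_n$ solves \eqref{TM} and has the asymptotics of $F_n^+$, also at $\xi=0$.
So it is the required extension, and it is nontrivial at $\xi=0$. Finally, $F_0^+=G_0\Lambda\hat\Pi Z_0$ has the form \eqref{split}.
\end{proof}

\begin{theorem}\label{thm:scat}
Let $Q\in\ell^1_1$ be Hermitian with $q_n\ne1$ for all $n$. Then $T,R^\pm\in\cA$.
Moreover, in both the whole-line and the half-line case,
\begin{equation}\label{PsiA}
\sup_n\Vert\Psi_n\Vert_{\cA(I)}<\infty .
\end{equation}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:int} and the symmetry $\theta\to-\theta$, it suffices to work on $I$. The representation \eqref{split} holds for $F_0^-$ as well; in the half-line case this is trivial.
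Hence $W,W^\pm\in\cA(I)$, and $z^\pm\ne0$ at $\xi=0$.

If $\Phi_0^+$ and $\Phi_0^-$ are linearly independent, then $W$ has no zeros on $I$, and Wiener's lemma gives $T,R^\pm\in\cA(I)$.
If they are parallel, then \eqref{split} and the reality of $\Phi_0^\pm$ show that $W/\xi$ and $W^\pm/\xi$ belong to $\cA(I)$.
By \eqref{Wlow}, $|W/\xi|\ge c$ on $I$. Since $W_0/\xi$ is smooth, we again obtain $T,R^\pm\in\cA(I)$.

The bound \eqref{PsiA} follows from \eqref{Psi}, \eqref{Mn} and the mirror image of \eqref{Mn}.
\end{proof}

\section{Dispersive decay}\label{sec:disp}

We use the van der Corput lemma \cite[Section VIII.1.2]{St} in the form introduced in \cite[Lemma 5.1]{EKT}.

\begin{lemma}\label{lem:vC}
If $|g^{(l)}|\ge c>0$ on a compact interval $I$ for some $l\ge2$, then
\[
\Big|\int_I\E^{-\I tg(\theta)}f(\theta)\,d\theta\Big|\le C_l(ct)^{-1/l}\Vert f\Vert_{\cA(I)},
\]
where $C_l$ depends only on $l$.
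\end{lemma}

Indeed, for $f=\E^{\I y\theta}$ this is the classical lemma, and the general case follows by integration in $y$. In our case
\[
g''=-g^{-3}\big(\cos^2\theta-(m^2+2)\cos\theta+1\big).
\]
So $g''$ has exactly one zero $\theta_0$ in $[0,\pi]$. This zero is simple and lies in $(0,\pi)$.
Fix a smooth partition of unity $1=\chi_0+\chi+\chi_\pi$ on $[0,\pi]$, with $\chi\in C_c^\infty(0,\pi)$.
We take $\chi_{\theta_*}$ supported so close to $\theta_*$ that $g''\ne0$ on its support and the results of Sections \ref{sec:edge} and \ref{sec:wiener} apply there.

\begin{lemma}\label{lem:Kint}
Let $Q\in\ell^1_s$, $s\ge0$. There is $\beta>0$ such that
\begin{align}
\label{K1}
|K^\chi_{n,k}(t)|&\le Ct^{-1/3},&&n,k\in\Z,\\
\label{K2}
|K^\chi_{n,k}(t)|&\le Ct^{-s-1/3},&&|n|,|k|\le\beta t,\\
\label{K3}
\Vert K^\chi(t)\Vert_{\bl^2_\sigma\to\bl^2_{-\sigma}}&\le C(t^{-s-1/3}+t^{-\sigma}),&&\sigma>1/2.
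\end{align}
\end{lemma}

\begin{proof}
Put $J_t(y)=\int\E^{-\I tg(\theta)+\I y\theta}\chi(\theta)\omega(\theta)\,d\theta$ and $4\beta=\min_{\operatorname{supp}\chi}g'>0$.
Lemma~\ref{lem:vC} with $l=2,3$ gives $|J_t(y)|\le Ct^{-1/3}$ for all $y\in\R$. Integration by parts gives $|J_t(y)|\le C_jt^{-j}$ for $|y|\le3\beta t$ and every $j$.

By Lemma~\ref{lem:int}, each entry of $K^\chi_{n,k}(t)$ is a sum of at most eight terms
\[
\int J_t(y\pm n\pm k)\,d\nu(y),\qquad\int(1+|y|)^s\,d|\nu|(y)\le C.
\]
This proves \eqref{K1}. If $|n|,|k|\le\beta t$, then the region $|y|\le\beta t$ contributes $\cO(t^{-j})$, and its complement has $|\nu|$-measure $\cO(t^{-s})$. This proves \eqref{K2}.

For \eqref{K3}, consider $\jap n^{-\sigma}K^\chi(t)\jap k^{-\sigma}$ on $\bl^2$. Its part with $|n|,|k|\le\beta t$ has Hilbert--Schmidt norm $\cO(t^{-s-1/3})$.
The rest has norm $\cO(t^{-\sigma})$, because $K^\chi(t)$ is bounded on $\bl^2$ uniformly in $t$.
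\end{proof}

\begin{theorem}\label{thm:disp}
Let $Q\in\cP_\alpha$ be Hermitian, with $0\le\alpha<1/2$. Then \eqref{main1} and \eqref{main2} hold.
\end{theorem}

\begin{proof}
By \eqref{tails}, $Q\in\ell^1_{1/2}$. So Lemma~\ref{lem:Kint} shows that $K^\chi(t)$ satisfies both estimates. It now suffices to prove
\begin{equation}\label{Kedge}
\sup_{n,k}|K^{\chi_{\theta_*}}_{n,k}(t)|\le Ct^{-1/2+\alpha},
\end{equation}
since this also bounds the weighted Hilbert--Schmidt norm for $\sigma>1/2$.

For $\alpha=0$, \eqref{Kedge} follows from \eqref{PsiA} and Lemma~\ref{lem:vC} with $l=2$.
For $\alpha>0$, split the integral \eqref{K} into the intervals $I_N$ with $N=2^j$. By Proposition~\ref{prop:dyadic}, the amplitude has norm $\cO(N^{2\alpha})$ in $\cA(I_N)$.
On each interval we use either the trivial bound or Lemma~\ref{lem:vC}. Since $0<2\alpha<1$, we obtain
\[
|K^{\chi_{\theta_*}}_{n,k}(t)|\le C\sum_{N=2^j}N^{2\alpha}\min\{N^{-1},t^{-1/2}\}\le Ct^{-1/2+\alpha}.\qedhere
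\]
\end{proof}

\begin{remark}
The factor $2\mu$ in \eqref{Pa} enters only through \eqref{A2}. For off-diagonal potentials, \eqref{trace} shows that it can be replaced by $4$.
So for the class of potentials considered in \cite{KT2}, the rate $t^{-1/3}$ holds if $\sum_{\pm n\ge N}|q_n|\le7/(144N)$ for large $N$.
\end{remark}

\section{The non-resonant case}\label{sec:nonres}

Let $Q\in\ell^1_1$ be non-resonant, and let $I$ be as in Section~\ref{sec:wiener}. Then $W(\theta_*)\ne0$.
Otherwise $F^+(\theta_*)$ and $F^-(\theta_*)$ would be parallel, and by \eqref{Mn} they would give a bounded solution. (A half-line solution is extended by zero.)
Under our assumption $W'$ need not be bounded near $\theta_*$. The point of the next lemma is that only $\xi W'$ is needed.

\begin{lemma}\label{lem:der}
The function $\Psi_n$ is continuously differentiable on $I\setminus\{\theta_*\}$, and for all $n$,
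\[
\Vert\Psi_n/\xi\Vert_{\cA(I)}+\Vert\Psi_n'\Vert_{\cA(I)}\le C\jap n.
\]
\end{lemma}

\begin{proof}
{\it Step i)} We show that $\xi(F_0^\pm)'\in\cA(I)$. For $\xi\ne0$ the matrices $M_N^{-1}$, $N\ge0$, are bounded, so
$F_0^+=\lim_{N\to\infty}M_N^{-1}\E^{\I N\theta}\bb$. Telescoping gives
\[
\xi F_0^+=\xi\bb+\sum_{n\ge0}(\xi M_{n+1}^{-1})(A-A_n)\E^{\I n\theta}\bb .
\]
By \eqref{A1} and \eqref{Mn}, the derivative of the $n$-th term has norm at most $C\jap n|Q_n|$ in $\cA(I)$. Hence $\xi F_0^+$ is continuously differentiable, and
\[
\xi(F_0^+)'=(\xi F_0^+)'-F_0^+\in\cA(I).
\]
The same holds for $F_0^-$, and therefore $\xi W'\in\cA(I)$. By Wiener's lemma, the vector
\[
{\bf y}=\frac{W_0}{\xi}\,\frac{F_0^-}{W}
\]
satisfies ${\bf y},\xi{\bf y}'\in\cA(I)$.
\smallskip

\noindent{\it Step ii)} Regarding all functions as functions of $\xi$, we have $M_n(\xi)=\int_0^1(\xi M_n)'(a\xi)\,da$.
Dilation by $a\in(0,1]$ does not increase the norm of $\cA(I)$. So \eqref{Mn} and its mirror image give $\Vert M_n\Vert_{\cA(I)}\le C\jap n$.
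The lemma now follows from
\[
\Psi_n/\xi=M_n{\bf y},\qquad\Psi_n'=(\xi M_n)'{\bf y}+M_n\,\xi{\bf y}' .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:nonres}
Let $Q\in\ell^1_s$, $s\ge1$, be Hermitian and non-resonant. Then \eqref{main3} and \eqref{main4} hold.
\end{theorem}

\begin{proof}
By \eqref{K3}, $K^\chi(t)$ satisfies \eqref{main4}. If $\max\{|n|,|k|\}>\beta t$, then $t^{-1/3}\le Ct^{-4/3}\jap n\jap k$.
So \eqref{K1} and \eqref{K2} give $|K^\chi_{n,k}(t)|\le Ct^{-4/3}\jap n\jap k$ for all $n,k$, which is \eqref{main3} for $K^\chi(t)$.

Near an edge, the function $a=\chi_{\theta_*}\omega\,\xi/g'$ is smooth. Since $\Psi_n\Psi_k^*/\xi=\cO(\xi)$, integration by parts produces no boundary term:
\[
\int_0^\pi\E^{-\I tg}\chi_{\theta_*}\omega\,\Psi_n\Psi_k^*\,d\theta
=\frac1{\I t}\int_0^\pi\E^{-\I tg}\Big(a\,\frac{\Psi_n\Psi_k^*}{\xi}\Big)'d\theta .
\]
Here
\[
\Big(\frac{\Psi_n\Psi_k^*}{\xi}\Big)'=\Psi_n'\frac{\Psi_k^*}\xi+\frac{\Psi_n}\xi(\Psi_k')^*-\frac{\Psi_n}\xi\frac{\Psi_k^*}\xi .
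\]
By Lemma~\ref{lem:der}, the new amplitude has norm at most $C\jap n\jap k$ in $\cA(I)$. The same applies to $\tilde\Psi$. Lemma~\ref{lem:vC} with $l=2$ gives
\[
|K^{\chi_{\theta_*}}_{n,k}(t)|\le Ct^{-3/2}\jap n\jap k .
\]
This implies \eqref{main3} for the edge parts. It also implies \eqref{main4} for them, through the Hilbert--Schmidt norm.
\end{proof}

\section{Sharpness}\label{sec:sharp}

Let ${\bf e}_0\in\bl^2$ be the unit vector at the site $x=0$, that is, at $u_0$, and put
\[
\varphi_Q(t)=\big\langle{\bf e}_0,\E^{-\I t\D}P_c\,{\bf e}_0\big\rangle .
\]
Each of the four norms in \eqref{main1}, \eqref{main2}, \eqref{main3} and \eqref{main4} dominates $|\varphi_Q(t)|=|\varphi_Q(-t)|$.

We will use stationary phase at the inflection point \cite[Section VIII.1.3]{St}: for $a\in C_c^\infty(0,\pi)$,
\begin{equation}\label{Airy}
\Big|\int\E^{-\I t(g(\theta)-g'(\theta_0)\theta)}a(\theta)\,d\theta\Big|=c_0|a(\theta_0)|\,t^{-1/3}+\cO(t^{-2/3}),\qquad c_0>0 .
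\end{equation}
This already shows that the exponent $1/3$ in \eqref{main1} cannot be improved for $Q=0$. Indeed, the matrix element of $\E^{-\I t\D_0}$ between $u_n$ and $u_0$ is
\[
\frac1{4\pi}\int_{-\pi}^\pi\Big(\Big(1+\frac mg\Big)\E^{-\I tg}+\Big(1-\frac mg\Big)\E^{\I tg}\Big)\E^{\I n\theta}d\theta .
\]
At $t=n/g'(\theta_0)$ the two terms give contributions of order $t^{-1/3}$ with different moduli.
The other sharpness claims of the introduction follow from the next theorem.

\begin{theorem}\label{thm:sharp}
(i) For every $0<\alpha\le1/2$ there is a real diagonal potential with
\begin{equation}\label{Qex}
Q_n=-\frac{\alpha(\alpha+1)}{2\mu n^2}\begin{pmatrix}1&0\\0&1\end{pmatrix}+\cO(|n|^{-3}),\qquad|n|\to\infty,
\end{equation}
and hence $Q\in\cP_\alpha$, such that $\varphi_Q(t)$ is not $\cO(t^{-\gamma})$ for any $\gamma>1/2-\alpha$.

(ii) Let $s>1/3$. The Banach space of real diagonal potentials in $\ell^1_s$ contains a residual set of non-resonant $Q$
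for which $\varphi_Q(t)$ is not $\cO(t^{-\gamma})$ for any $\gamma>s+1/3$.
\end{theorem}

\begin{proof}
{\it Step i)} In Appendix~\ref{app} we construct $Q$ satisfying \eqref{Qex}, together with a real solution $\phi$ of $\D\phi=\mu\phi$ such that
\begin{equation}\label{phi}
c\jap x^{-\alpha}\le|\phi_x|\le C\jap x^{-\alpha},\qquad\D_{x,x+1}\phi_x\phi_{x+1}=|\phi_x\phi_{x+1}| .
\end{equation}
For finitely supported $\zeta$, summation by parts gives the ground state representation
\[
\langle\zeta\phi,(\mu-\D)\zeta\phi\rangle=\sum_x|\phi_x\phi_{x+1}|\,|\zeta_{x+1}-\zeta_x|^2 .
\]
As $\phi_x/\phi_{x+1}$ and its reciprocal are bounded, this extends to all $\zeta$ with $\zeta\phi\in\bl^2$.
Thus $\D\le\mu$, and an eigenvector at $\mu$ would be a multiple of $\phi\notin\bl^2$.
By Lemma~\ref{lem:spec}, the spectral measure $\nu$ of ${\bf e}_0$ therefore coincides on $(m,\infty)$ with its continuous part $\nu_c$.

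Take $\zeta_x=(1-|x|/N)_+$ and $H_N=\mu+N^{-2}-\D$. By the Cauchy--Schwarz inequality,
\[
\phi_0^2\le\langle{\bf e}_0,H_N^{-1}{\bf e}_0\rangle\,\langle\zeta\phi,H_N\zeta\phi\rangle
\le CN^{-2}\,\langle{\bf e}_0,H_N^{-1}{\bf e}_0\rangle\sum_{|x|\le N}\phi_x^2 .
\]
The last sum is $\cO(N^{1-2\alpha}\log N)$. Hence, for large $N$,
\begin{equation}\label{low}
\int\frac{d\nu_c(\lambda)}{\mu-\lambda+N^{-2}}\ge c\,\frac{N^{1+2\alpha}}{\log N}.
\end{equation}
Suppose that $\varphi_Q(t)=\cO(t^{-\gamma})$ with $0<\gamma<1$. Since $\varphi_Q$ is the Fourier transform of $\nu_c$, testing against the Fej\'er kernel gives
\[
\nu_c([\mu-h,\mu])\le Ch\int_{-1/h}^{1/h}|\varphi_Q(t)|\,dt\le Ch^\gamma .
\]
So the integral in \eqref{low} is $\cO(N^{2-2\gamma})$, which forces $\gamma\le1/2-\alpha$. This proves (i).
\smallskip

\noindent{\it Step ii)} Let $\mathcal X$ be the space in (ii). Finitely supported potentials are dense in it. We first show that the resonant potentials form a meager set.
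By reduction (b) it suffices to consider one edge $\theta_*$ of $\Gamma_+$.

For $M\in\mathbb N$, the set of $Q$ for which \eqref{TM} has a solution at $\theta_*$ with $|Y_0|=1$ and $\sup_n|Y_n|\le M$ is closed.
If $Q$ is supported in $[-l,l]$, then by \eqref{Jordan} a nonzero bounded solution exists only if
\[
\det\big(\bb,A_l\cdots A_{-l}\bb\big)=0\qquad\text{at }\theta_* .
\]
The left side is a polynomial in the $p_n$ and $r_n$. It is not identically zero: by \eqref{c21} and \eqref{trace}, for $Q$ supported at $0$ its linear part
is a nonzero multiple of $(\lambda+m)p_0+(\lambda-m)r_0$. So each of our closed sets has empty interior.
\smallskip

\noindent{\it Step iii)} Fix $\gamma>s+1/3$ and $\psi\in C_c^\infty(\Gamma_+)$ with $\psi(g(\theta_0))=1$. Put
\[
\tilde\varphi_Q(t)=\langle{\bf e}_0,\E^{-\I t\D}\psi(\D){\bf e}_0\rangle .
\]
This is the convolution of $\varphi_Q$ with a Schwartz function, so it is $\cO(t^{-\gamma})$ whenever $\varphi_Q$ is. For fixed $t$ it is continuous in $Q$. Thus the sets
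\[
\mathcal X_M=\{Q\in\mathcal X:\ |\tilde\varphi_Q(t)|\le Mt^{-\gamma}\text{ for all }t\ge1\}
\]
are closed. By Baire's theorem, applied with a sequence $\gamma\downarrow s+1/3$, it remains to show that they have empty interior.

Suppose that $\mathcal X_M$ contains a ball of radius $2\varrho$ about a finitely supported potential $Q^0$. For large $N$, let $Q$ be obtained from $Q^0$ by adding
$h=\varrho\jap N^{-s}$ to $p_N$. Then $Q\in\mathcal X_M$. Let $\cR$ be the boundary value of the resolvent for $Q^0$.
By \eqref{Green}, on the support of $\psi$ we have
\[
|\cR_{2N,2N}|\le C,\qquad\cR_{0,2N}=a(\theta)\E^{\I N\theta},\qquad a=-f_0^-/W .
\]
The function $a$ is smooth and independent of $N$. It has no zeros, because $\det(F_1^-,\overline{F_1^-})\ne0$.
The rank-one perturbation changes $\cR_{0,0}$ by
\[
-\frac{h\,\cR_{0,2N}^2}{1+h\cR_{2N,2N}}=-h\,a^2\E^{2\I N\theta}+\cO(h^2).
\]
By Stone's formula, uniformly in $t$,
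\[
\tilde\varphi_Q(t)-\tilde\varphi_{Q^0}(t)=-\frac h{2\pi\I}\int\E^{-\I tg}\psi(g)\,g'\,\big(a^2\E^{2\I N\theta}-\bar a^2\E^{-2\I N\theta}\big)d\theta+\cO(h^2).
\]
Choose $t=2N/g'(\theta_0)$. The first term is covered by \eqref{Airy}, and the second has no stationary point.
Since $h$ is comparable to $t^{-s}$ and $s>1/3$, we obtain for large $N$
\[
2Mt^{-\gamma}\ge|\tilde\varphi_Q(t)-\tilde\varphi_{Q^0}(t)|\ge c\,ht^{-1/3}-Ch^2\ge c\,t^{-s-1/3}.
\]
This contradicts $\gamma>s+1/3$ and proves (ii).
\end{proof}

\appendix
\section{The calculation of the extremal potential}\label{app}

Put $b=\alpha(\alpha+1)$ and
\[
f(y)=(1+y^2)^{-\alpha/2},\qquad c_n=\exp\Big(-\frac{mb}{8\mu(1+n^2)}\Big),
\]
and define $\phi=(u,v)$ by
\[
u_n=(-1)^n\sqrt{\mu+m}\;c_nf(n+\tfrac14),\qquad v_n=(-1)^{n+1}\sqrt{\mu-m}\;f(n-\tfrac14).
\]
Then $u_nv_{n+1}>0$ and $u_nv_n<0$. With $q_n=0$ this gives \eqref{phi}. The equation $\D\phi=\mu\phi$ holds if we set
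\[
p_n=\mu-m-\frac{v_{n+1}-v_n}{u_n},\qquad r_n=\mu+m-\frac{u_{n-1}-u_n}{v_n}.
\]
By Taylor's formula,
\[
f(y+\tfrac12)+f(y-\tfrac12)=2f(y)\Big(1+\frac b{8y^2}+\cO(y^{-4})\Big),\qquad|y|\to\infty,
\]
and both $c_n$ and $c_{n-1}$ equal $1-mb/(8\mu n^2)+\cO(|n|^{-3})$. Since $\mu^2-m^2=4$, we have $2\sqrt{(\mu\mp m)/(\mu\pm m)}=\mu\mp m$. Therefore
\begin{align*}
p_n&=-(\mu-m)\Big(1+\frac m\mu\Big)\frac b{8n^2}+\cO(|n|^{-3})=-\frac b{2\mu n^2}+\cO(|n|^{-3}),\\
r_n&=-(\mu+m)\Big(1-\frac m\mu\Big)\frac b{8n^2}+\cO(|n|^{-3})=-\frac b{2\mu n^2}+\cO(|n|^{-3}),
\end{align*}
which is \eqref{Qex}.

\end{document}
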